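\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\def\k{\Bbbk}
\def\id{\operatorname{id}}
\def\gr{\operatorname{gr}}
\def\CoT{\operatorname{CoT}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Embeddings into cotensor coquasi-Hopf algebras]{A short proof of the cotensor embedding theorem for coquasi-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zhen proved that the cotensor coalgebra of a Majid bimodule is a graded coquasi-Hopf algebra, and that the graded coquasi-Hopf algebra of the standard filtration embeds into such a cotensor coalgebra. We give short proofs of both results from the axioms and elementary coalgebra theory. The embedding theorem needs no formula for the coquasi-antipode and no computation with the reassociator. The case of an arbitrary Majid bimodule needs one application of the pentagon identity. Neither proof uses the Drinfeld twist, the fundamental theorem of Hopf modules or Yetter-Drinfeld modules. The same method gives the coquasitriangular and coribbon versions of the embedding, and the Yu-Zhen criterion for a coquasi-antipode to be bijective.
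\end{abstract}
\maketitle

\section{Introduction}
Nichols \cite{Nic78} showed that the cotensor coalgebra $\CoT_H(M)$ of a Hopf bimodule $M$ over a Hopf algebra $H$ is a graded Hopf algebra. Van Oystaeyen and Zhang \cite{VZ04} embedded every coradically graded pointed Hopf algebra into one of these. In the Hopf case the antipode of $\CoT_H(M)$ is obtained by inverting the identity in a convolution algebra. For coquasi-Hopf algebras, the duals of Drinfeld's quasi-Hopf algebras \cite{Dri90}, convolution is not associative, and the antipode becomes the main difficulty. Huang \cite{Hua09} treated the case where $H$ is a group algebra with a $3$-cocycle, and Yu \cite{Yu26} the case where $H$ is cosemisimple. On the dual side, Bulacu \cite{Bul20} constructed tensor quasi-Hopf algebras.

Recently, Yu and Zhen \cite[Proposition 2.10]{YZ26} made $\CoT_H(M)$ into a graded coquasi-Hopf algebra for every coquasi-Hopf algebra $H$ and every $H$-Majid bimodule $M$. They applied this to the standard filtration $\{H_{[n]}\}_{n\ge0}$, which Andruskiewitsch and Cuadra \cite{AC13} had introduced for Hopf algebras. Here $H_{[0]}$ is the coquasi-Hopf subalgebra generated by the coradical $H_0$, and the later terms are its wedge powers. Their main theorem \cite[Theorem 3.7]{YZ26} states that, when $S(H_0)\subseteq H_0$, there is an embedding of graded coquasi-Hopf algebras
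\begin{equation}\label{eq:main}
\psi:\gr H\hookrightarrow \CoT_{H_{[0]}}(H_{[1]}/H_{[0]})
\end{equation}
which is the identity in degrees zero and one.

Most of their proof goes into the coquasi-antipode of the target. They decompose $M$ by the fundamental theorem of Hopf modules, define the antipode on this decomposition by means of the Drinfeld twist, and check the two antipode identities in degree one by two long computations. For one of the twist identities involved, and for the passage to higher degrees, they refer to the proof of \cite[Theorem 4.12]{Yu26}. One can also approach $\CoT_H(M)$ through bosonization (see \cite{AP13} and \cite[Section 2.3]{LL25}), but this requires the monoidal equivalence between Majid bimodules and Yetter-Drinfeld modules.

In this paper we remove this machinery. Like \cite{Nic78,Hua09,YZ26}, we define all maps into $\CoT_H(M)$ by its universal property. The simplification comes from three observations. First, if $S$ is any coalgebra antimorphism of a coquasi-bialgebra, then $L(a)=S(a_1)\alpha(a_2)a_3$ satisfies
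\[
\Delta L(a)=L(a_2)\otimes S(a_1)a_3 .
\]
This formula alone carries the antipode identity from degree one to all degrees (Lemma \ref{lem:extend}). Second, in the situation of \eqref{eq:main} nothing has to be constructed in degree one, since $\gr H$ already has an antipode there. These two observations prove the embedding theorem, with any coquasi-Hopf subalgebra containing $H_0$ in place of $H_{[0]}$ (Theorem \ref{thm:embedding}). Third, for an arbitrary Majid bimodule we use the transpose of Bulacu's antipode formula and write it with both bracketings. Each bracketing makes one colinearity condition evident, and the left-right symmetry between them leaves only one identity to check (Proposition \ref{prop:general}).

We also recover the coquasitriangular and coribbon versions of \eqref{eq:main} \cite[Propositions 4.6 and 4.13]{YZ26}, and the criterion for bijectivity of $S$ \cite[Theorem 3.10]{YZ26}. Our proof of the latter does not use the theorem of \cite{EP26,SY26} that extensions of rigid objects are rigid. The pairings studied in \cite[Section 5]{YZ26} are not considered here.

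Section \ref{sec:cot} fixes the definitions and constructs the coquasi-Hopf algebra $\CoT_H(M)$. Section \ref{sec:filt} proves the embedding theorem and the bijectivity criterion. Section \ref{sec:cqt} treats coquasitriangular and coribbon structures.

\section{Cotensor coquasi-Hopf algebras}\label{sec:cot}
The ground field $\k$ is arbitrary. We write $\Delta(a)=a_1\otimes a_2$ for a coproduct, $\Delta^n$ for its iterate with $n+1$ tensor factors, and $*$ for convolution. Coactions are written $\rho^L(m)=m_{-1}\otimes m_0$ and $\rho^R(m)=m_0\otimes m_1$.

\subsection{Coquasi-Hopf algebras and Majid bimodules}
Our conventions are those of \cite{YZ26}.

\begin{definition}
A \emph{coquasi-bialgebra} is a coalgebra $H$ with a coalgebra map $\mu:H\otimes H\to H$, $a\otimes b\mapsto ab$, a grouplike two-sided unit $1$, and a convolution-invertible functional $\Phi$ on $H^{\otimes3}$, such that
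\begin{gather}
a_1(b_1c_1)\Phi(a_2,b_2,c_2)=\Phi(a_1,b_1,c_1)(a_2b_2)c_2,\label{eq:assoc}\\
\Phi(a_1,b_1,c_1d_1)\Phi(a_2b_2,c_2,d_2)=\Phi(b_1,c_1,d_1)\Phi(a_1,b_2c_2,d_2)\Phi(a_2,b_3,c_3),\label{eq:pent}\\
\Phi(1,a,b)=\Phi(a,1,b)=\Phi(a,b,1)=\varepsilon(a)\varepsilon(b).\label{eq:norm}
\end{gather}
A \emph{coquasi-Hopf algebra} has in addition a \emph{coquasi-antipode} $(S,\alpha,\beta)$, where $S:H\to H$ is a coalgebra antimorphism and $\alpha,\beta\in H^*$ satisfy
\begin{gather}
S(a_1)\alpha(a_2)a_3=\alpha(a)1,\qquad a_1\beta(a_2)S(a_3)=\beta(a)1,\label{eq:anti}\\
\Phi(a_1,S(a_3),a_5)\beta(a_2)\alpha(a_4)=\varepsilon(a)=\Phi^{-1}(S(a_1),a_3,S(a_5))\alpha(a_2)\beta(a_4).\label{eq:zig}
\end{gather}
\end{definition}

Taking $a=1$ gives $S(1)=1$. Morphisms preserve all the structure maps. A \emph{coquasi-Hopf subalgebra} is a subcoalgebra which contains $1$ and is closed under $\mu$ and $S$. We call $H=\bigoplus_{n\ge0}H(n)$ \emph{graded} if all structure maps preserve degrees, with $\k$ placed in degree zero. Thus $\Phi^{\pm1}$, $\alpha$ and $\beta$ vanish in positive degrees.

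\begin{definition}[{\cite[Definition 3.2]{Hua09}}]
An \emph{$H$-Majid bimodule} is an $H$-bicomodule $M$ with bicomodule maps $H\otimes M\to M$ and $M\otimes H\to M$, written as products, such that $1m=m=m1$ and \eqref{eq:assoc} holds whenever one of $a,b,c$ lies in $M$ and the other two lie in $H$. Here $\Delta$ means $\rho^L+\rho^R$ on $M$, and $\Phi$ is zero if one of its arguments lies in $M$.
\end{definition}

\subsection{Maps into cotensor coalgebras}
Let $H$ be a coalgebra and $M$ an $H$-bicomodule. The \emph{cotensor coalgebra} is the graded coalgebra
\[
B=\CoT_H(M)=H\oplus M\oplus M^{\Box2}\oplus\cdots,
\]
where $M^{\Box n}\subseteq M^{\otimes n}$ is the $n$-th cotensor power over $H$. It contains $H$ as a subcoalgebra. For $n\ge1$, the component $M^{\Box n}\to M^{\Box i}\otimes M^{\Box(n-i)}$ of $\Delta$ is deconcatenation if $0<i<n$, the left coaction on the first factor if $i=0$, and the right coaction on the last factor if $i=n$. In particular, the projections $\pi_n:B\to M^{\Box n}$ satisfy
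\begin{equation}\label{eq:pi}
\pi_{i+j}=(\pi_i\otimes\pi_j)\Delta\qquad(i,j\ge1).
\end{equation}
We use the classical universal property in its graded form.

\begin{lemma}[{\cite{Nic78}; \cite[Lemma 1.2]{VZ04}}]\label{lem:univ}
Let $C$ be a graded coalgebra and $f_0:C(0)\to H$ a coalgebra map. Regard $C(1)$ as an $H$-bicomodule through $f_0$, and let $f_1:C(1)\to M$ be a bicomodule map. Then $f_0$ and $f_1$ extend to a unique graded coalgebra map $f:C\to B$, and
\begin{equation}\label{eq:fn}
\pi_nf=(\pi_1f)^{\otimes n}\Delta^{n-1}\qquad(n\ge1).
\end{equation}
\end{lemma}

The uniqueness statement has the following variant.

\begin{lemma}\label{lem:compare}
Let $f,g:C\to B$ be graded coalgebra maps, and let $u\in C^*$ vanish in positive degrees. If $u*f=g*u$ on $C(0)\oplus C(1)$, then $u*f=g*u$.
\end{lemma}
\begin{proof}
Work in the associative convolution algebra of linear maps from $C$ to the tensor algebra of the vector space $M$. There \eqref{eq:fn} reads $\pi_nf=(\pi_1f)^{*n}$, and likewise for $g$. By hypothesis $u*\pi_1f=\pi_1g*u$. Hence $u*\pi_nf=\pi_ng*u$ for every $n\ge1$.
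\end{proof}

\subsection{Reduction to degree one}
Now let $H$ be a coquasi-Hopf algebra and $M$ an $H$-Majid bimodule, and keep the notation $B=\CoT_H(M)$. Extend $\Phi^{\pm1}$, $\alpha$ and $\beta$ by zero in positive degrees.

\begin{lemma}\label{lem:bialg}
The product of $H$ and its two actions on $M$ extend to a unique graded coalgebra map $\mu:B\otimes B\to B$. It makes $B$ a graded coquasi-bialgebra.
\end{lemma}
\begin{proof}
The first assertion is Lemma \ref{lem:univ} for $C=B\otimes B$. The graded coalgebra maps $b\mapsto1b$ and $b\mapsto b1$ agree with the identity in degrees at most one, hence everywhere. Axiom \eqref{eq:assoc} says that $\Phi*\mu(\mu\otimes\id)=\mu(\id\otimes\mu)*\Phi$. It holds in degrees at most one by assumption, hence everywhere by Lemma \ref{lem:compare}. The scalar identities \eqref{eq:pent} and \eqref{eq:norm} hold in degree zero, and read $0=0$ in positive degrees.
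\end{proof}

For $m\in M$ put
\[
\ell(m)=\alpha(m_{-1})S(m_{-2})m_0,\qquad r(m)=\beta(m_1)m_0S(m_2).
\]

\begin{definition}
A \emph{degree-one antipode} of $M$ is a linear map $T:M\to M$ such that
\begin{gather}
\rho^LT(m)=S(m_1)\otimes T(m_0),\qquad \rho^RT(m)=T(m_0)\otimes S(m_{-1}),\label{eq:T1}\\
\ell(m)+\alpha(m_1)T(m_0)m_2=0,\label{eq:T2}\\
r(m)+\beta(m_{-1})m_{-2}T(m_0)=0.\label{eq:T3}
\end{gather}
\end{definition}

These conditions are exactly the degree-one parts of the antimorphism property and of the two identities \eqref{eq:anti}. The next lemma says that nothing more has to be checked.

\begin{lemma}\label{lem:extend}
Let $T$ be a degree-one antipode of $M$. Then $S$ and $T$ extend to a unique graded coalgebra antimorphism $S_B$ of $B$, and $(S_B,\alpha,\beta)$ is a coquasi-antipode of $B$.
\end{lemma}
\begin{proof}
By \eqref{eq:T1}, Lemma \ref{lem:univ} applies to $C=B^{\mathrm{cop}}$ and gives $S_B$. The scalar identities \eqref{eq:zig} again hold for degree reasons. Consider the graded maps
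\[
L(a)=S_B(a_1)\alpha(a_2)a_3,\qquad L'(a)=a_1\beta(a_2)S_B(a_3).
\]
Since $\mu$ is a coalgebra map and $S_B$ is a coalgebra antimorphism,
\[
\Delta L(a)=L(a_2)\otimes S_B(a_1)a_3,\qquad \Delta L'(a)=a_1S_B(a_3)\otimes L'(a_2).
\]
By \eqref{eq:T2} and \eqref{eq:T3} we have $\pi_1L=\pi_1L'=0$. So for $n\ge2$, \eqref{eq:pi} gives
\[
\pi_nL=(\pi_1\otimes\pi_{n-1})\Delta L=0,\qquad \pi_nL'=(\pi_{n-1}\otimes\pi_1)\Delta L'=0 .
\]
Thus $L$ and $L'$ vanish in positive degrees, as do $\alpha$ and $\beta$. Since \eqref{eq:anti} holds in $H$, it holds in $B$.
\end{proof}

\subsection{Arbitrary Majid bimodules}\label{sub:general}
We next show that a degree-one antipode always exists, which proves \cite[Proposition 2.10]{YZ26}. The proofs in Sections \ref{sec:filt} and \ref{sec:cqt} do not depend on this subsection. Put
\[
p(a,b)=\Phi^{-1}(a,b_1,S(b_3))\beta(b_2),\qquad q(a,b)=\Phi^{-1}(S(a_1),a_3,b)\alpha(a_2).
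\]
These functionals, and identity \eqref{eq:q} below, are the duals of standard ones for quasi-Hopf algebras \cite{Dri90,HN99}. The first expression in \eqref{eq:T} below is the transpose of Bulacu's formula \cite[Proposition 5.4]{Bul20}.

\begin{proposition}\label{prop:general}
Every Majid bimodule $M$ over a coquasi-Hopf algebra $H$ has a unique degree-one antipode. Hence the coalgebra $\CoT_H(M)$ has a unique graded coquasi-Hopf algebra structure extending the structure of $H$ and its actions on $M$.
\end{proposition}
\begin{proof}
The second assertion follows from the first by Lemmas \ref{lem:bialg} and \ref{lem:extend}.

\emph{Definition of $T$.} Rewrite \eqref{eq:assoc} as
\begin{equation}\label{eq:assoc2}
(a_1b_1)c_1\Phi^{-1}(a_2,b_2,c_2)=\Phi^{-1}(a_1,b_1,c_1)a_2(b_2c_2).
\end{equation}
Evaluate it on $\alpha(m_{-1})\beta(m_1)\,S(m_{-2})\otimes m_0\otimes S(m_2)$, and call the common value of the two sides $-T(m)$:
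\begin{equation}\label{eq:T}
-T(m)=p(S(m_{-1}),m_1)\,\ell(m_0)S(m_2)=q(m_{-1},S(m_1))\,S(m_{-2})r(m_0).
\end{equation}
The actions are bicolinear, so \eqref{eq:anti} gives
\begin{equation}\label{eq:lr}
\begin{gathered}
\rho^L\ell(m)=1\otimes\ell(m),\qquad \rho^Rr(m)=r(m)\otimes1,\\
\rho^Lr(m)=m_{-1}S(m_1)\otimes r(m_0).
\end{gathered}
\end{equation}
Now the formula for $\rho^LT$ in \eqref{eq:T1} is read off from the first expression in \eqref{eq:T}, and the formula for $\rho^RT$ from the second.

\emph{The antipode identities.} Rewrite the pentagon \eqref{eq:pent} as
\[
\Phi^{-1}(y_1,z_1,b_1)\Phi(x,y_2,z_2b_2)=\Phi(x_1,y_1z_1,b_1)\Phi(x_2,y_2,z_2)\Phi^{-1}(x_3y_3,z_3,b_2),
\]
and substitute $x\otimes y\otimes z=\beta(a_2)\alpha(a_4)\,a_1\otimes S(a_3)\otimes a_5$. On the right, $y_1z_1$ and $x_3y_3$ become $1$ by \eqref{eq:anti}. The outer factors then disappear by \eqref{eq:norm}, and \eqref{eq:zig} applies to the middle one. Therefore
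\begin{equation}\label{eq:q}
q(a_4,b_1)\beta(a_2)\Phi(a_1,S(a_3),a_5b_2)=\varepsilon(a)\varepsilon(b).
\end{equation}
If $v\in M$ satisfies $\rho^R(v)=v\otimes1$, then \eqref{eq:assoc}, \eqref{eq:norm} and \eqref{eq:anti} give
\[
\beta(a_2)\,a_1(S(a_3)v)=\beta(a_2)\Phi(a_1,S(a_3),v_{-1})\,v_0 .
\]
Using this together with \eqref{eq:lr}, and then \eqref{eq:q}, we obtain
\begin{align*}
-\beta(m_{-1})m_{-2}T(m_0)
&=q(m_{-1},S(m_1))\beta(m_{-3})\,m_{-4}\bigl(S(m_{-2})r(m_0)\bigr)\\
&=q(m_{-2},S(m_2))\beta(m_{-4})\Phi\bigl(m_{-5},S(m_{-3}),m_{-1}S(m_1)\bigr)\,r(m_0)\\
&=r(m).
\end{align*}
This is \eqref{eq:T3}.

Reversing both the product and the coproduct of $H$ gives a coquasi-Hopf algebra with reassociator $(a,b,c)\mapsto\Phi(c,b,a)$ and coquasi-antipode $(S,\beta,\alpha)$. With left and right exchanged, $M$ is a Majid bimodule over it. This symmetry interchanges $m_i$ with $m_{-i}$, $\ell$ with $r$, and $p(a,b)$ with $q(b,a)$. It therefore interchanges the two expressions in \eqref{eq:T} and leaves $T$ unchanged. It turns \eqref{eq:T3} into \eqref{eq:T2}.

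\emph{Uniqueness.} The difference $D$ of two degree-one antipodes satisfies \eqref{eq:T1} and $\alpha(m_1)D(m_0)m_2=0$. Evaluating \eqref{eq:assoc2} on $\alpha(m_1)\beta(m_3)\,D(m_0)\otimes m_2\otimes S(m_4)$ gives
\begin{multline*}
\alpha(m_1)p(S(m_{-1}),m_3)\,(D(m_0)m_2)S(m_4)\\
=\Phi^{-1}(S(m_1),m_3,S(m_5))\alpha(m_2)\beta(m_4)\,D(m_0).
\end{multline*}
The left side is zero, and the right side is $D(m)$ by \eqref{eq:zig}.
\end{proof}

\section{The standard filtration}\label{sec:filt}
\subsection{The embedding theorem}
Let $H$ be a coquasi-Hopf algebra, and let $K$ be a coquasi-Hopf subalgebra containing the coradical $H_0$. Write $\kappa:H\to H/K$ for the quotient map, and put $F_{-1}=0$ and
\begin{equation}\label{eq:F}
F_n=\ker\bigl(\kappa^{\otimes(n+1)}\Delta^n\bigr)\qquad(n\ge0).
\end{equation}
Equivalently, $F_0=K$ and $F_{n+1}=\Delta^{-1}(K\otimes H+H\otimes F_n)$. For $K=H_{[0]}$, the smallest possible choice, this is the standard filtration $\{H_{[n]}\}_{n\ge0}$. As for any subcoalgebra containing the coradical of a coalgebra \cite[Chapter IX]{Swe69}, we have
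\begin{equation}\label{eq:wedge}
F_n\subseteq F_{n+1},\qquad H=\bigcup_nF_n,\qquad \Delta(F_n)\subseteq\sum_{i+j=n}F_i\otimes F_j .
\end{equation}

\begin{lemma}\label{lem:gr}
The structure maps of $H$ induce a graded coquasi-Hopf algebra structure on $\gr H=\bigoplus_{n\ge0}F_n/F_{n-1}$.
\end{lemma}
\begin{proof}
Since $S$ reverses the coproduct and preserves $K$, it preserves each $F_n$. Let $a\in F_i$ and $b\in F_j$. By \eqref{eq:wedge}, $\Delta^{i+j}(a)$ is a sum of pure tensors with at most $i$ factors outside $K$, and $\Delta^{i+j}(b)$ is a sum of pure tensors with at most $j$ factors outside $K$. There are $i+j+1$ factors, so each resulting term of $\Delta^{i+j}(ab)$ has a factor in $KK\subseteq K$. Hence $ab\in F_{i+j}$.

Thus all structure maps are filtered; for functionals this is automatic, as $\k$ lies in degree zero. Each axiom equates two maps built from the structure maps by composition, tensor products and permutations of factors. The functor $\gr$ respects these operations, so the axioms pass to $\gr H$.
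\end{proof}

\begin{theorem}\label{thm:embedding}
Let $H$ be a coquasi-Hopf algebra, $K$ a coquasi-Hopf subalgebra containing $H_0$, and $M=F_1/F_0$. Then $\CoT_K(M)$ is a graded coquasi-Hopf algebra, and the identity of $K\oplus M$ extends to an embedding of graded coquasi-Hopf algebras
\[
\psi:\gr H\hookrightarrow\CoT_K(M).
\]
In particular, $K=H_{[0]}$ gives the embedding \eqref{eq:main}.
\end{theorem}
\begin{proof}
Read in degree one, the axioms of $\gr H$ say that $M$ is a $K$-Majid bimodule and that $T=(\gr S)|_M$ is a degree-one antipode. By Lemmas \ref{lem:bialg} and \ref{lem:extend}, $B=\CoT_K(M)$ is a graded coquasi-Hopf algebra.

By Lemma \ref{lem:univ}, the identity of $K\oplus M$ extends to a graded coalgebra map $\psi:\gr H\to B$. We have $\psi\circ\gr\mu=\mu\circ(\psi\otimes\psi)$ and $\psi\circ\gr S=S_B\circ\psi$. Indeed, these are equalities of graded coalgebra maps to $B$, from $\gr H\otimes\gr H$ and $(\gr H)^{\mathrm{cop}}$ respectively, and they hold in degrees at most one by construction. The map $\psi$ also preserves $1$, $\Phi$, $\alpha$ and $\beta$, which only involve degree zero.

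Finally, let $a\in F_n$ with $n\ge1$. By \eqref{eq:wedge}, $\Delta^{n-1}(a)$ lies in the sum of the spaces $F_{i_1}\otimes\cdots\otimes F_{i_n}$ with $i_1+\cdots+i_n=n$. The map $\kappa^{\otimes n}$ kills all of them except $F_1^{\otimes n}$. So \eqref{eq:fn} becomes
\[
\psi(a+F_{n-1})=\kappa^{\otimes n}\Delta^{n-1}(a)\in M^{\otimes n}\subseteq(H/K)^{\otimes n}.
\]
By \eqref{eq:F} this vanishes only if $a\in F_{n-1}$. Hence $\psi$ is injective.
\end{proof}

\begin{remark}\label{rem:products}
(1) By the uniqueness in Proposition \ref{prop:general}, the structure on $\CoT_K(M)$ in Theorem \ref{thm:embedding} is the one constructed in \cite{YZ26}.

(2) Any subcoalgebras $C,D\subseteq H$ satisfy the well-known equality
\begin{equation}\label{eq:SCD}
S(CD)=S(D)S(C).
\end{equation}
To see this, assume that $C$ and $D$ are finite-dimensional and regard them as right $H$-comodules. The left dual of a finite-dimensional comodule $V$ is $V^*$, and its matrix coefficients are the images under $S$ of those of $V$ (see, for example, \cite[Section 2]{Sch04}). By uniqueness of duals, $(C\otimes D)^*\cong D^*\otimes C^*$. Comparing the spaces of matrix coefficients gives \eqref{eq:SCD}.

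(3) The hypothesis $S(H_0)\subseteq H_0$ of \cite[Theorem 3.7]{YZ26} was not needed above. When it holds, \eqref{eq:SCD} shows that the subcoalgebra spanned by all iterated products of elements of $H_0$ is stable under $S$. In that case $H_{[0]}$ is generated by $H_0$ under multiplication alone.
\end{remark}

\subsection{Injectivity and surjectivity of the coquasi-antipode}
Part (3) of the next theorem contains \cite[Theorem 3.10]{YZ26}. For results of this kind on Hopf algebras, see \cite{Rad77,Chi10}.

\begin{theorem}\label{thm:bij}
Let $H$ be a coquasi-Hopf algebra with coquasi-antipode $(S,\alpha,\beta)$.
\begin{itemize}
\item[(1)] If $S$ is injective on $H_{[0]}$, then $S$ is injective.
\item[(2)] If $H_0\subseteq S(H)$, then $S$ is surjective.
\item[(3)] $S$ is bijective if and only if it restricts to a bijection of $H_{[0]}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $K$, $M$ and $T$ be as in the proof of Theorem \ref{thm:embedding}. Evaluating \eqref{eq:assoc} on $\beta(m_1)\alpha(m_3)\,m_0\otimes S(m_2)\otimes m_4$, and using \eqref{eq:anti} and \eqref{eq:zig}, we get
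\[
m=\Phi(m_{-1},S(m_1),m_3)\alpha(m_2)\,r(m_0)m_4\qquad(m\in M).
\]
If $T$ vanishes on a sub-bicomodule $N\subseteq M$, then so does $r$ by \eqref{eq:T3}, and this formula forces $N=0$.

(1) Take $K=H_{[0]}$. Since $S|_K$ is injective, \eqref{eq:T1} shows that $\ker T$ is a sub-bicomodule. So $T$ is injective. By \eqref{eq:fn}, $S_B$ acts on $M^{\Box n}$ by reversing the factors and applying $T^{\otimes n}$, so $S_B$ is injective. By Theorem \ref{thm:embedding} so is $\gr S$, and hence so is $S$.

(2) By \eqref{eq:SCD}, $S(H)$ is a coquasi-Hopf subalgebra, so we may take $K=S(H)$. Then $T=0$, and therefore $M=0$. By Theorem \ref{thm:embedding}, $\gr H$ is concentrated in degree zero, that is, $H=K$.

(3) The ``if'' part follows from (1) and (2). If $S$ is bijective, then $S(H_0)=H_0$. By \eqref{eq:SCD}, $S(H_{[0]})$ is then a coquasi-Hopf subalgebra of $H_{[0]}$ containing $H_0$, so it equals $H_{[0]}$.
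\end{proof}

\section{Coquasitriangular and coribbon structures}\label{sec:cqt}
As in \cite[Section 4]{YZ26}, a \emph{coquasitriangular structure} on a coquasi-Hopf algebra $H$ is a convolution-invertible functional $R$ on $H\otimes H$ satisfying
\begin{equation}\label{eq:R}
R*\mu=\mu^{\mathrm{op}}*R,
\end{equation}
where $\mu^{\mathrm{op}}(a\otimes b)=ba$, together with the scalar identities
\begin{align*}
R(ab,c)&=\Phi(c_1,a_1,b_1)R(a_2,c_2)\Phi^{-1}(a_3,c_3,b_2)R(b_3,c_4)\Phi(a_4,b_4,c_5),\\
R(a,bc)&=\Phi^{-1}(b_1,c_1,a_1)R(a_2,c_2)\Phi(b_2,a_3,c_3)R(a_4,b_3)\Phi^{-1}(a_5,b_4,c_4).
\end{align*}
A \emph{coribbon structure} on $(H,R)$ is a convolution-invertible $\nu\in H^*$ satisfying
\begin{equation}\label{eq:nu}
\nu*\id=\id*\nu,
\end{equation}
together with the scalar identities $\nu(1)=1$, $\nu\circ S=\nu$ and
\[
\nu(ab)=R^{-1}(a_1,b_1)\nu(a_2)\nu(b_2)R^{-1}(b_3,a_3).
\]

\begin{proposition}
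In Theorem \ref{thm:embedding}, suppose that $H$ is coquasitriangular (respectively, coribbon). Then so are $\gr H$ and $\CoT_K(M)$, with structures vanishing in positive degrees, and $\psi$ preserves these structures.
\end{proposition}
\begin{proof}
As in Lemma \ref{lem:gr}, the axioms pass to the functionals $\gr R$ and $\gr\nu$ on $\gr H$. These are the extensions by zero of $R|_{K\otimes K}$ and $\nu|_K$. Extend the same functionals by zero to $B=\CoT_K(M)$; then $\psi$ preserves them. Invertibility and the scalar identities hold on $B$ for degree reasons. Identities \eqref{eq:R} and \eqref{eq:nu} hold on $B$ in degrees at most one, because $\psi$ is bijective there. By Lemma \ref{lem:compare} they hold in all degrees.
\end{proof}

\begin{thebibliography}{Swe69}
\bibitem[AC13]{AC13} Andruskiewitsch, N., and Cuadra, J. ``On the structure of (co-Frobenius) Hopf algebras.'' \textit{J. Noncommut. Geom.} 7 (2013): 83--104.
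\bibitem[AP13]{AP13} Ardizzoni, A., and Pavarin, A. ``Bosonization for dual quasi-bialgebras and preantipode.'' \textit{J. Algebra} 390 (2013): 126--159.
\bibitem[Bul20]{Bul20} Bulacu, D. ``Quasi-quantum groups obtained from tensor braided Hopf algebras.'' \textit{J. Algebraic Combin.} 52 (2020): 405--453.
\bibitem[Chi10]{Chi10} Chirv\u{a}situ, A. ``On epimorphisms and monomorphisms of Hopf algebras.'' \textit{J. Algebra} 323 (2010): 1593--1606.
\bibitem[Dri90]{Dri90} Drinfeld, V.G. ``Quasi-Hopf algebras.'' \textit{Leningrad Math. J.} 1 (1990): 1419--1457.
\bibitem[EP26]{EP26} Etingof, P., and Penneys, D. ``Rigidity of non-negligible objects of moderate growth in braided categories.'' \textit{Forum Math. Pi} 14 (2026): Paper No. e7.
\bibitem[HN99]{HN99} Hausser, F., and Nill, F. ``Diagonal crossed products by duals of quasi-quantum groups.'' \textit{Rev. Math. Phys.} 11 (1999): 553--629.
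\bibitem[Hua09]{Hua09} Huang, H.-L. ``Quiver approaches to quasi-Hopf algebras.'' \textit{J. Math. Phys.} 50 (2009): Paper No. 043501.
\bibitem[LL25]{LL25} Li, B., and Liu, G. ``Reflection of Nichols algebras over coquasi-Hopf algebras.'' arXiv:2512.04560.
\bibitem[Nic78]{Nic78} Nichols, W. ``Bialgebras of type one.'' \textit{Comm. Algebra} 6 (1978): 1521--1552.
\bibitem[Rad77]{Rad77} Radford, D.E. ``Operators on Hopf algebras.'' \textit{Amer. J. Math.} 99 (1977): 139--158.
\bibitem[Sch04]{Sch04} Schauenburg, P. ``Two characterizations of finite quasi-Hopf algebras.'' \textit{J. Algebra} 273 (2004): 538--550.
\bibitem[SY26]{SY26} Shimizu, K., and Yadav, H. ``Ribbon categories from ind-exact algebras: simple current case.'' arXiv:2603.28215.
\bibitem[Swe69]{Swe69} Sweedler, M.E. \textit{Hopf Algebras}. New York: W.A. Benjamin, 1969.
\bibitem[VZ04]{VZ04} Van Oystaeyen, F., and Zhang, P. ``Quiver Hopf algebras.'' \textit{J. Algebra} 280 (2004): 577--589.
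\bibitem[Yu26]{Yu26} Yu, J. ``A quiver approach to quasi-quantum groups with the Chevalley property.'' arXiv:2606.10946.
\bibitem[YZ26]{YZ26} Yu, J., and Zhen, X. ``Quasi-quantum groups arising from cotensor coquasi-Hopf algebras.'' arXiv:2610.08361.
\end{thebibliography}
\end{document}
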